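\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hH}{\mathrm{H}^2}
\DeclareMathOperator{\caap}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Contact sets of univalent symbols]{Contact sets of compact and Schatten composition operators with univalent symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed subsets of the circle are contact sets of a univalent symbol whose composition operator on the Hardy space is compact, lies in some Schatten class, or lies in all of them. For each single Schatten class we find a necessary and sufficient condition when the symbol is starlike. Allowing all univalent symbols divides the exponent by at most two, and the factor two is sharp.
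\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary points at which the symbol of a compact composition operator has modulus one. We write $\DD$ for the unit disc, $\TT$ for its boundary, $dA$ for area measure, and $d\lambda(z)=(1-|z|^2)^{-2}dA(z)$. A symbol is a holomorphic map $\varphi:\DD\to\DD$. It acts on the Hardy space by
$$C_\varphi f=f\circ\varphi,\qquad f\in\hH.$$
When $C_\varphi$ is compact, $s_1(C_\varphi)\geq s_2(C_\varphi)\geq\cdots$ are its singular values, and $C_\varphi\in\cS_p$ means that $\sum s_n(C_\varphi)^p<\infty$. The contact set of the symbol is
$$E_\varphi=\{\zeta\in\TT:\ \varphi\text{ has a non-tangential limit of modulus one at }\zeta\}.$$
Following $\varphi$ by an automorphism of $\DD$ affects neither $E_\varphi$ nor the ideals containing $C_\varphi$, so all our symbols satisfy $\varphi(0)=0$. A symbol is starlike if it is univalent and its image is star-shaped about $0$. Logarithmic capacity is normalized by $\caap\TT=1$. Sets of capacity zero are called polar, and q.e.\ means outside a polar set. Throughout, $E$ is a non-empty closed subset of $\TT$.

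Every such $E$ of measure zero is the contact set of a symbol whose operator lies in all Schatten classes \cite{EKSY,LQR}. For univalent symbols the known results concern the size of $E_\varphi$. Gallardo-Guti\'errez and Gonz\'alez \cite{GG,GG1} found a compact $C_\varphi$ for which $E_\varphi$ has Hausdorff dimension one. Benazzouz, El-Fallah, Kellay and Mahzouli \cite[Remark 4.5]{BEKM} proved that, for univalent $\varphi$,
\begin{equation}\label{dim}
C_\varphi\in\cS_p\quad\Longrightarrow\quad \dim E_\varphi\leq\frac{p}{p+2}.
\end{equation}
Our purpose is to describe the contact sets themselves.

Section 2 compares an arbitrary univalent $\varphi$ such that $E\subset E_\varphi$ with the radial slit map $\varphi_E$ of $E$. We prove that
$$(1-|z|)(1-|\varphi(z)|)\leq C(1-|\varphi_E(z)|)^2,\qquad z\in\DD,$$
with an absolute constant. Section 3 turns this into an inequality between the singular values of $C_\varphi$ and $C_{\varphi_E}$. The main results are in Section 4. We show that $E$ is the contact set of a univalent symbol with $C_\varphi$ compact if and only if
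$$\int_0^1\Big(1-\caap\big(E\cup\{\zeta e^{ix}:t\leq|x|\leq\pi\}\big)\Big)\frac{dt}{t^3}=\infty\qquad\text{for every }\zeta\in E.$$
We solve the same problem for $\bigcup_p\cS_p$ and for $\bigcap_p\cS_p$ and, among starlike symbols, for each $\cS_p$. For a fixed $p$ and general univalent symbols, our necessary condition and our sufficient condition differ by a factor two in the exponent, and we show that neither exponent can be improved. Related questions are treated in \cite{EI,EIN,LLQR}.

We write $A\lesssim B$ when $A/B$ is bounded independently of the variables under consideration, and $A\asymp B$ when $A\lesssim B\lesssim A$.

\section{A Schwarz lemma for univalent maps with contact points}

\subsection{The slit map of a closed set}
We refer to \cite{R} for potential theory. Suppose that $E$ is not polar, and let $\sigma_E$ be its equilibrium measure. The Green function
$$g_E(z)=\int\log|z-\zeta|\,d\sigma_E(\zeta)-\log\caap E$$
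is non-negative and subharmonic on $\CC$, harmonic off $E$, and zero q.e.\ on $E$. It decreases when $E$ increases. Like the potential of any measure on $\TT$, it equals its radial limit at every point of $\TT$. Put $\cD(u)=\int_\DD|\nabla u|^2dA$. The mean value property and the Fourier expansion of the energy of $\sigma_E$ give
\begin{equation}\label{mean}
\log\frac1{\caap E}=g_E(0)=\frac1{2\pi}\int_\TT g_E(\zeta)\,|d\zeta|=\frac1\pi\cD(g_E).
\end{equation}
The function
$$U_E(z)=2g_E(z)-\log|z|=g_E(z)+g_E(1/\bar z)$$
is subharmonic on $\CC\setminus\{0\}$, is positive and harmonic off $E\cup\{0\}$, and satisfies $U_E\geq\big|\log|z|\big|$. By symmetry, its normal derivative vanishes on $\TT\setminus E$. The slit map of $E$ is
$$\varphi_E(z)=ze^{-2G_E(z)},\qquad G_E(z)=\int\log(1-\bar\zeta z)\,d\sigma_E(\zeta)-\log\caap E.$$
Since $|\varphi_E|=e^{-U_E}$ and $z\varphi_E'/\varphi_E=\int\frac{\zeta+z}{\zeta-z}d\sigma_E(\zeta)$, it is a starlike symbol.

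Let $\cU(E)$ be the family of univalent symbols $\varphi$ for which $E\setminus E_\varphi$ is polar. Bounded univalent functions have non-tangential limits q.e., so $\varphi_E\in\cU(E)$.

\subsection{Distance to the boundary}
Set
$$\rho_\varphi(z)=\frac{1-|\varphi(z)|}{1-|z|}\geq1,\qquad\rho_E=\rho_{\varphi_E}.$$
A theorem of Pommerenke \cite{P1} implies that $|\varphi'(0)|\geq(\caap E)^2=\varphi_E'(0)$ for $\varphi\in\cU(E)$. So the slit map is extremal at the origin. Near the boundary it is extremal up to a square.

\begin{thm}\label{square}
There is an absolute constant $C$ such that, for every non-polar $E$ and every $\varphi\in\cU(E)$,
$$\rho_\varphi(z)\leq C\rho_E(z)^2,\qquad z\in\DD.$$
If $\varphi$ is starlike, then $\rho_\varphi\leq\rho_E$.
\end{thm}

It will follow from Proposition \ref{sharp1} that the exponent $2$ is optimal. The proof rests on three lemmas. The first two are standard, and the third is a form of the length--area method of Ahlfors. By a test function we mean a real Lipschitz function on $\overline\DD$ which vanishes near $E\cup\{0\}$. Let $\cH_E$ be the closure of the test functions in the Sobolev space $W^{1,2}(\DD)$.

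\begin{lem}\label{member}
Let $\chi\in W^{1,2}(\DD)$ be continuous in $\DD$. Suppose that for q.e.\ $\zeta\in E$ there is an arc ending at $\zeta$ along which $\chi$ tends to $0$. Then $\chi\in\cH_E$.
\end{lem}

\begin{proof}
Extend $\chi$ to a quasi-continuous function in $W^{1,2}(\CC)$. The extension is finely continuous q.e.\ \cite[Theorem 6.4.5]{AH}, and an arc is not thin at its endpoint \cite[Theorem 3.8.3]{R}. Hence the extension vanishes q.e.\ on $E\cup\{0\}$. By \cite[Theorem 9.1.3]{AH}, it is a limit of smooth functions supported off this set.
\end{proof}

\begin{lem}\label{hardy}
Let $L=\log U_E$. For $\chi\in\cH_E$,
$$\int_\DD\chi^2|\nabla L|^2dA=2\int_\DD\chi\,\nabla\chi\cdot\nabla L\,dA\leq4\cD(\chi).$$
\end{lem}

\begin{proof}
For a test function, Green's formula gives $\int_\DD\nabla(\chi^2/U_E)\cdot\nabla U_E\,dA=0$. This is the identity, and the inequality follows by Cauchy--Schwarz. The inequality allows us to pass to the limit in $\cH_E$.
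\end{proof}

We identify $\DD$ with the strip $\RR\times(0,\pi)$ by means of
$$x+i\theta=\Sigma(z)=\log\frac{1+z}{1-z}+\frac{i\pi}2.$$

\begin{lem}\label{v}
Let $\varphi$ be a univalent symbol with $\varphi(r)=r'$, where $r,r'\in(0,1)$. Put $T=\re\Sigma(r)$ and $T'=\re\Sigma(r')$, assume $T>1$, and let $Q=(1,T)\times(0,\pi)$. There is a locally Lipschitz function $v:Q\to[0,\pi]$ such that
$$\int_Q|\nabla v|^2\leq\pi(T'+\pi),$$
and $v-\theta\to0$ along every vertical segment in $Q$ which ends at a point of $E_\varphi$.
\end{lem}

\begin{proof}
Let $\delta(w)$ be the minimum of $\pi/2$ and the distance from $\Sigma(w)$ to the segment $\Sigma([0,r'])$. Then $\delta$ vanishes exactly on $[0,r']$, it tends to $\pi/2$ as $|w|\to1$, and $\cD(\delta)\leq\pi(T'+\pi)$. By univalence, $u=\delta\circ\varphi$ satisfies $\cD(u)\leq\pi(T'+\pi)$.

Call a component of $Q\cap\{u>0\}$ upper if it contains a vertical segment ending at a point of $E_\varphi$ on the side $\theta=\pi$. Define lower components in the same way with $\theta=0$. Suppose that a component were both upper and lower. It would contain a crosscut $\Gamma$ of $\DD$ which separates $0$ from $r$, and along which $|\varphi|\to1$ at both ends. By the Jordan curve theorem in the one-point compactification of $\DD$, the set $\DD\setminus\varphi(\Gamma)$ has two components, and $\varphi(\Gamma)$ lies in the boundary of each. The open set $\varphi(\DD)$ therefore meets both. Hence the two components of $\DD\setminus\Gamma$ are mapped into different ones, and $\varphi(\Gamma)$ separates $0$ from $r'$. This is impossible, because $u>0$ on $\Gamma$.

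Now put $v=\pi/2+u$ on the upper components and $v=\pi/2-u$ elsewhere in $Q$. The sign changes only across zeros of $u$. So $v$ is locally Lipschitz with $|\nabla v|=|\nabla u|$ a.e., and it has the required limits.
\end{proof}

\subsection*{Proof of Theorem \ref{square}}
Suppose first that $\varphi$ is starlike. The Herglotz formula for $z\varphi'/\varphi$ gives $|\varphi(z)|=|z|e^{-2u(z)}$, where $u(z)=c+\int\log|z-\zeta|\,d\sigma(\zeta)$ and $\sigma$ is a probability measure on $\TT$. Taking radial limits, we see that $u=0$ q.e.\ on $E$. The function $u-g_E$ is subharmonic and bounded above off $E$, and its upper limit is at most $0$ q.e.\ on $E$. By the extended maximum principle, $u\leq g_E$. Thus $|\varphi|\geq|\varphi_E|$.

In the general case we may assume, after rotations, that $z=r>0$ and $\varphi(r)=r'>0$. We keep the notation of Lemma \ref{v}. Since $1-|\varphi_E|\asymp\min(1,U_E)$, it is enough to prove that
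\begin{equation}\label{goal}
\log U_E(r)\geq-\frac{T+T'}2-C.
\end{equation}
For $T\leq5$ this follows from $U_E(r)\geq\log(1/r)$. So let $T>5$, and put
$$h(x)=\sin^2\min\Big\{\frac\pi2,\,x-1,\,T-x\Big\}\quad(1\leq x\leq T),\qquad w_\pm=\frac{\theta\pm v}2.$$
By Lemmas \ref{v} and \ref{member}, both functions $\chi_\pm=\sqrt h\,\sin w_\pm$, extended by zero outside $Q$, belong to $\cH_E$. Lemma \ref{hardy} is conformally invariant, and we apply it in the coordinates $(x,\theta)$.

Write $\nabla^\perp w=(-w_\theta,w_x)$. For $w=w_\pm$, expanding the inequality
$$\big|\sin w\,\nabla L-\cos w\,\nabla w-\sin w\,\nabla^\perp w\big|^2\geq0$$
gives
$$2\sin^2w\;\nabla L\cdot\nabla^\perp w\leq|\nabla w|^2+\sin^2w\,|\nabla L|^2-\nabla(\sin^2w)\cdot\nabla L.$$
Multiply by $h$ and integrate. By Lemma \ref{hardy} all the terms are integrable, and the last two contribute $\int_Qh'\sin^2w\,L_x$. We add the inequalities for $w_+$ and $w_-$. With $H=\theta-\sin\theta\cos v$ we have
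$$\sum_\pm2\sin^2w_\pm\nabla w_\pm=\nabla H,\qquad\sum_\pm\sin^2w_\pm=1-\cos\theta\cos v,$$
and therefore
\begin{equation}\label{key}
\int_Qh\,\nabla L\cdot\nabla^\perp H\leq\frac12\int_Qh\,(1+|\nabla v|^2)+\int_Qh'\,(1-\cos\theta\cos v)L_x.
\end{equation}

The function $h'$ is supported by two rectangles $Q_1$ and $Q_2$, of width $\pi/2$, at the left and right ends of $Q$. Let $L_1=L(1,\pi/2)$ and $L_2=L(T,\pi/2)=\log U_E(r)$, and put $\widetilde L=L-L_i$ on $Q_i$. Note that $L_1\geq-C$. Since $U_E$ is positive and harmonic in the half-strip $x>0$, Harnack's inequality gives $|\nabla L|\lesssim1/\sin\theta$ on $Q$. Hence $|\widetilde L|\lesssim\log(e/\sin\theta)$, and
\begin{equation}\label{ends}
\int_{Q_1\cup Q_2}\widetilde L^2\lesssim1.
\end{equation}

To evaluate the left side of \eqref{key}, let $L^M=\max(L,-M)$. This function belongs to $W^{1,2}(Q)$, because $\varphi_E$ has finite Dirichlet integral. Now $h$ vanishes on the vertical sides of $Q$ and, whatever $v$ may be, $H$ is constant on each horizontal side. Approximating $L^M$ and $\cos v$ by smooth functions, we deduce from Stokes' formula that $\int_Q\nabla(hL^M)\cdot\nabla^\perp H=0$. We let $M\to\infty$ by dominated convergence, using \eqref{ends} and the bound $h|\nabla L||\nabla H|\leq2\sum|\chi_\pm\nabla L||\nabla w_\pm|$. As $\int_0^\pi H_\theta\,d\theta=\pi$, we obtain
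$$\int_Qh\,\nabla L\cdot\nabla^\perp H=\int_Qh'LH_\theta=\pi(L_1-L_2)+\int_{Q_1\cup Q_2}h'\widetilde LH_\theta.$$

In the last term of \eqref{key} we replace $L$ by $\widetilde L$ and integrate by parts in $x$ on each $Q_i$. There are no boundary terms, since $h'$ vanishes on the vertical sides of $Q_i$. We have $|h''|\leq2$, $|h'|\leq2\sqrt{1-h}$ and $|H_\theta|\leq2+|\nabla v|$. So, by \eqref{ends}, the two integrals containing $\widetilde L$ are together at most
$$C\int_{Q_1\cup Q_2}|\widetilde L|\big(1+\sqrt{1-h}\,|\nabla v|\big)\leq C'+\frac12\int_Q(1-h)|\nabla v|^2$$
in absolute value. It follows that
$$\pi(L_1-L_2)\leq\frac12\int_Q(1+|\nabla v|^2)+C'\leq\frac\pi2(T+T')+C'',$$
which proves \eqref{goal}.\hfill$\Box$

\section{Singular values for univalent symbols}

\subsection{Membership in $\cS_p$}
Let $\varphi$ be a univalent symbol. By a theorem of MacCluer and Shapiro \cite{MCS} and the Julia--Carath\'eodory theorem (see \cite{S}),
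\begin{equation}\label{compact}
C_\varphi\text{ is compact}\iff\lim_{|z|\to1}\rho_\varphi(z)=\infty\iff\lim_{r\to1}\rho_\varphi(r\zeta)=\infty\ \text{ for all }\zeta\in\TT.
\end{equation}
Put $\tau_\varphi=1/(\rho_\varphi\circ\varphi^{-1})$ on $\varphi(\DD)$ and $\tau_\varphi=0$ elsewhere. Let $\lambda_\varphi(X)=\lambda(\varphi(X))$ for $X\subset\DD$. For $p>0$ and a positive function $U$, set
$$J_p(U)=\int_{1/2<|z|<1}(1-|z|)^{p/2}\,\frac{|\nabla U|^2}{U^{2+p/2}}\,dA.$$
The criterion of Luecking and Zhu \cite{LZ} and a change of variables give
\begin{equation}\label{LZ}
C_\varphi\in\cS_p\iff\int_\DD\tau_\varphi^{p/2}d\lambda=\int_\DD\rho_\varphi^{-p/2}d\lambda_\varphi<\infty\iff J_p\big(\log(1/|\varphi|)\big)<\infty.
\end{equation}
For $p>2$ there is a simpler form, due to Zhu \cite{Z}:
\begin{equation}\label{zhu}
C_\varphi\in\cS_p\iff\int_\DD\rho_\varphi^{-p/2}d\lambda<\infty.
\end{equation}
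To derive it from \eqref{LZ}, take $s=p/2>1$ and $f=\varphi^n$ in
$$\int_\DD|f|^2(1-|z|)^{s-2}dA\asymp|f(0)|^2+\int_\DD|f'|^2(1-|z|)^sdA,$$
and sum over $n\geq0$ with the weights $(n+1)^{s-1}$.

\subsection{Extremality of the slit map}

\begin{thm}\label{major}
Let $E$ be non-polar, and let $\varphi\in\cU(E)$ be such that $C_\varphi$ is compact. Put $\kappa=1$ if $\varphi$ is starlike and $\kappa=2$ otherwise. Then $C_{\varphi_E}$ is compact and
$$\sum_{k\leq n}s_k(C_{\varphi_E})^{\kappa p}\leq C(p)\sum_{k\leq n}s_k(C_\varphi)^p,\qquad n\geq1,\quad p>0.$$
\end{thm}

In particular, $C_\varphi\in\cS_p$ implies $C_{\varphi_E}\in\cS_{\kappa p}$. The theorem also controls individual singular values. If $s_n(C_\varphi)=O(\varepsilon_n)$ and $n^A\varepsilon_n$ increases for some $A>0$, then the choice $p<1/A$ gives $s_n(C_{\varphi_E})=O(\varepsilon_n^{1/\kappa})$.

The proof uses the dyadic cells
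$$R=\{re^{it}:2^{-n-1}<1-r\leq2^{-n},\ \ 2\pi j\leq2^nt<2\pi(j+1)\},\qquad n\geq0,\ \ 0\leq j<2^n.$$
Their pseudo-hyperbolic $1/4$-neighbourhoods $R^*$ have bounded overlap. Choose Lipschitz functions $0\leq\chi_R\leq1$, equal to $1$ on $R$ and to $0$ off $R^*$, with $\cD(\chi_R)\lesssim1$. If $\varphi\in\cU(E)$, then $\chi_R\circ\varphi\in\cH_E$ by Lemma \ref{member}. Hence, for $(c_R)\in\ell^2$,
\begin{equation}\label{bumps}
\chi=\sum_Rc_R\,\chi_R\circ\varphi\in\cH_E,\qquad\cD(\chi)\lesssim\sum_Rc_R^2.
\end{equation}
The next lemma is a truncated form of \eqref{LZ}. Estimates of this kind for Toeplitz operators appear in \cite{EI}.

\begin{lem}\label{partial}
Let $\varphi$ be univalent with $C_\varphi$ compact, and let $b_1\geq b_2\geq\cdots$ be the rearrangement of the numbers $b_R=\sup_R\tau_\varphi$. For $q>0$, with constants depending only on $q$,
$$\sum_{k\leq n}s_k(C_\varphi)^{2q}\asymp\sum_{k\leq n}b_k^q\lesssim1+\sup_{\lambda_\varphi(X)\leq n}\int_X\rho_\varphi^{-q}d\lambda_\varphi.$$
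\end{lem}

\begin{proof}
Let $a_R$ be the mean of $\tau_\varphi$ over $R$, and let $(a_k)$ be the decreasing rearrangement. For $|w|>1/4$, the function $(1-|w|)\tau_\varphi(w)$ is comparable to the Green function of $\varphi(\DD)$ with pole $0$, extended by zero. This function is subharmonic there, so each of its positive powers satisfies a submean inequality up to a constant (see \cite{LZ}). Thus $b_R^q\lesssim\int_{R^*}\tau_\varphi^qd\lambda$ for all cells but the central one, where $b_R=1$. This proves the last inequality of the lemma. Used with exponent one, it also gives
$$\sum_{k\leq n}b_k^q\asymp1+A,\qquad\text{where }A=\sum_{k\leq n}a_k^q.$$

Let $\mathbf T$ be the Toeplitz operator with symbol $\tau_\varphi$ on the Bergman space with weight $1-|w|$. We have $s_1(C_\varphi)=1$, and the Littlewood--Paley formula gives $s_{k+1}(C_\varphi)^2\asymp s_k(\mathbf T)$. So it remains to see that $\sum_{k\leq n}s_k(\mathbf T)^q\asymp A$.

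Write $\mathbf T=\mathbf T'+\mathbf T''$, where the symbol of $\mathbf T'$ is the restriction of $\tau_\varphi$ to the $n$ cells with largest $a_R$. Let $t_k=s_k(\mathbf T')$. Then $\|\mathbf T''\|\lesssim a_n$, and so $t_k\leq s_k(\mathbf T)\leq t_k+Ca_n$. Luecking's theorem \cite{L} states that $\sum_kt_k^q\asymp A$ for every $q>0$. The upper bound follows. Applying his theorem with exponent $q/2$, we find for each integer $M\geq1$ that
$$\sum_{k>Mn}t_k^q\leq\frac1{Mn}\Big(\sum_kt_k^{q/2}\Big)^2\lesssim\frac1{Mn}\Big(\sum_{k\leq n}a_k^{q/2}\Big)^2\leq\frac AM.$$
For a large $M=M(q)$ this yields $A\lesssim\sum_{k\leq Mn}t_k^q\leq M\sum_{k\leq n}s_k(\mathbf T)^q$.
\end{proof}

\subsection*{Proof of Theorem \ref{major}}
Theorem \ref{square} gives $\rho_\varphi\lesssim\rho_E^\kappa$, so $C_{\varphi_E}$ is compact by \eqref{compact}. Since $x\log(1/x)\leq1-x$, we have $d\lambda_{\varphi_E}\leq|\nabla\log U_E|^2dA$.

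Let $b_R$ be the numbers attached to $\varphi$, and let $\nu(t)$ be the number of cells with $b_R>t$. The function $\chi=\sum_{b_R>t}\chi_R\circ\varphi$ is at least $1$ wherever $1/\rho_\varphi>t$. By Lemma \ref{hardy} and \eqref{bumps},
$$\lambda_{\varphi_E}\big(\{1/\rho_\varphi>t\}\big)\leq4\cD(\chi)\lesssim\nu(t).$$
Consequently, if $\lambda_{\varphi_E}(X)\leq n$ and $q=p/2$, then
$$\int_X\rho_E^{-\kappa q}d\lambda_{\varphi_E}\lesssim\int_X\rho_\varphi^{-q}d\lambda_{\varphi_E}\lesssim\int_0^\infty\min\{n,\nu(t)\}\,qt^{q-1}dt=\sum_{k\leq n}b_k^q.$$
We conclude by applying Lemma \ref{partial} to $\varphi_E$ and to $\varphi$.\hfill$\Box$

\subsection{Symbols with a prescribed contact set}
The contact set of $\varphi_E$ omits the irregular points of $E$, and $\varphi_E$ has not been defined for polar sets. We deal with both matters together. If $E$ is polar we put, by convention,
$$G_E=g_E=1,\qquad U_E=2-\log|z|,\qquad\varphi_E(z)=e^{-2}z\qquad(z\in\DD).$$

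\begin{prop}\label{realize}
Suppose that $C_{\varphi_E}$ is compact. There is a starlike symbol $\psi$, continuous and injective on $\overline\DD$, such that $E_\psi=E$ and $C_\psi$ is compact. Moreover, $C_\psi$ belongs to every Schatten class which contains $C_{\varphi_E}$.
\end{prop}

\begin{proof}
For $n\geq1$ let $E_n=\{\zeta\in\TT:d(\zeta,E)\leq1/n\}$, a finite union of arcs. Put $G_n=G_{E_n}$ if $E$ is non-polar, and $G_n=G_{E_n}/\max\{1,g_{E_n}(0)\}$ if $E$ is polar. Put $G_0=0$. These functions are continuous and uniformly bounded on $\overline\DD$, and $\re(1-2zG_n')>0$ in $\DD$. For $n\geq1$, the non-negative function $\re G_n$ vanishes on $\TT$ exactly on $E_n$.

Write $U=U_E$ and $V_n=2\re G_n-\log|z|$. Then $V_n-U\to0$ locally uniformly in $\DD$. Indeed, in the non-polar case $g_{E_n}$ increases to $g_E$ off $E$. In the polar case $g_{E_n}(0)\to\infty$, so $\cD(\re G_n)\to0$ by \eqref{mean}.

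For a sequence $0=n_1<n_2<\cdots$, define
$$\psi(z)=z\exp\Big(-2\sum_{k\geq1}2^{-k}G_{n_k}(z)\Big),\qquad V=\log\frac1{|\psi|}=\sum_{k\geq1}2^{-k}V_{n_k}.$$
This symbol is continuous on $\overline\DD$, and $E_\psi=E$. Since $\re(z\psi'/\psi)\geq1/2$, it is starlike and its argument increases strictly on $\TT$. So it is injective on $\overline\DD$. We show that the other properties hold when $n_k$ grows fast enough.

By \eqref{compact}, there are radii $r_k\uparrow1$ such that $U(z)\geq4^k(1-|z|)$ for $r_k\leq|z|<1$. For $k\geq2$ we require that $V_{n_k}\geq U/2$ on $|z|\leq r_{k+1}$. Then $V(z)\geq2^{k-1}(1-|z|)$ for $r_k\leq|z|\leq r_{k+1}$, and $C_\psi$ is compact.

Now let $C_{\varphi_E}\in\cS_p$, and let $d\mu=(1-|z|)^{p/2}U^{-2-p/2}dA$ on $1/2<|z|<1$. We claim that
\begin{equation}\label{conv}
\nabla V_n\in L^2(\mu)\quad(n\geq0),\qquad\nabla V_n\to\nabla U\ \text{ in }L^2(\mu).
\end{equation}
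For polar $E$ this is clear, because $\mu$ has bounded density. Let $E$ be non-polar. Then $V_n=U_{E_n}$, with $E_0=\TT$. This function is subharmonic on $\CC\setminus\{0\}$ and symmetric in $\TT$, and $0\leq V_n\leq U$. For a test function $\chi$, Caccioppoli's inequality and Lemma \ref{hardy} give
\begin{equation}\label{cacc}
\int_\DD\frac{\chi^2}{U^2}|\nabla V_n|^2dA\leq4\int_\DD V_n^2\Big|\nabla\frac\chi U\Big|^2dA\leq4\int_\DD|\nabla\chi-\chi\nabla\log U|^2dA=4\cD(\chi).
\end{equation}
The resulting bound extends to $\chi\in\cH_E$, and it also holds with $U$ in place of $V_n$. For test functions,
$$\int_\DD\chi^2U^{-2}|\nabla(V_n-U)|^2dA\to0,$$
because $V_n\to U$ locally uniformly off $E\cup\{0\}$. By \eqref{cacc} and density, the same is true for all $\chi\in\cH_E$. Take $\chi=\sum b_R^{p/4}\chi_R\circ\varphi_E$, with the numbers $b_R$ attached to $\varphi_E$. It belongs to $\cH_E$ by Lemma \ref{partial} and \eqref{bumps}. Since $\chi^2\geq\rho_E^{-p/2}$, we have $d\mu\leq\chi^2U^{-2}dA$, and \eqref{conv} follows.

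Put $U_k=\sum_{j\leq k}2^{-j}V_{n_j}+2^{-k}U$. Then
$$U_k\geq2^{-k}U,\qquad U_{k+1}-U_k=2^{-k-1}(V_{n_{k+1}}-U).$$
By \eqref{conv} and bounded convergence, $J_p(U_k)$ is finite, and $J_p(U_{k+1})\to J_p(U_k)$ as $n_{k+1}\to\infty$. If the set $P=\{p:C_{\varphi_E}\in\cS_p\}$ is not empty, choose a sequence $(p_j)$ in $P$ such that each element of $P$ is at least some $p_j$. We require that $J_{p_j}(U_{k+1})\leq J_{p_j}(U_k)+2^{-k}$ for $j\leq k$. By Fatou's lemma, $J_{p_j}(V)<\infty$ for all $j$. Hence $C_\psi\in\cS_p$ for all $p\in P$.
\end{proof}

\section{Description of the contact sets}

\subsection{Compactness and Schatten classes}
For $\zeta\in\TT$ and $0<t\leq1$, put
$$I(\zeta,t)=\{\zeta e^{ix}:|x|<t\},\qquad E(\zeta,t)=E\cup\big(\TT\setminus I(\zeta,t)\big).$$
The arc $\TT\setminus I(\zeta,t)$ has capacity $\cos(t/2)$, so $0\leq1-\caap E(\zeta,t)\leq t^2/8$. Define
$$W_E(r\zeta)=\int_{1-r}^1\big(1-\caap E(\zeta,t)\big)\frac{dt}{t^3},\qquad0\leq r\leq1.$$
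The next two theorems are our main results.

\begin{thm}\label{main1}
The following are equivalent.
\begin{enumerate}
\item[(i)] $E\subset E_\varphi$ for a univalent symbol $\varphi$ such that $C_\varphi$ is compact.
\item[(ii)] $E=E_\varphi$ for a starlike symbol $\varphi$, continuous and injective on $\overline\DD$, such that $C_\varphi$ is compact.
\item[(iii)] $W_E(\zeta)=\infty$ for every $\zeta\in E$.
\end{enumerate}
If $W_E(\zeta)<\infty$, then every univalent symbol with $E\subset E_\varphi$ has a finite angular derivative at $\zeta$.
\end{thm}

\begin{thm}\label{main2}
Let $0<p<\infty$.
\begin{enumerate}
\item $E$ is the contact set of a starlike symbol with $C_\varphi\in\cS_p$ if and only if $J_p(U_E)<\infty$.
\item If $E\subset E_\varphi$ for a univalent symbol with $C_\varphi\in\cS_p$, then $J_{2p}(U_E)<\infty$.
\item $E$ is the contact set of a univalent symbol with $C_\varphi$ in some Schatten class if and only if
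$$\int_\DD e^{-sW_E}\,d\lambda<\infty\quad\text{for some }s>0.$$
\item $E$ is the contact set of a univalent symbol with $C_\varphi$ in all Schatten classes if and only if $J_q(U_E)<\infty$ for all $q>0$. This holds for every polar $E$.
\end{enumerate}
\end{thm}

\begin{rem}
{\bf 1.} The Hilbert--Schmidt test shows that $J_2(U_E)<\infty$ if and only if $1/g_E\in L^1(\TT)$. For $p>2$, by \eqref{zhu}, $J_p(U_E)<\infty$ if and only if
$$\int_\DD\Big(\frac{1-|z|}{1-|z|+g_E(z)}\Big)^{p/2}d\lambda(z)<\infty.$$

{\bf 2.} For $0<\alpha\leq1$, let $\cD_\alpha$ be the space of holomorphic $f$ with $\int_\DD|f'|^2(1-|z|)^\alpha dA<\infty$. For univalent $\varphi$ one has $C_\varphi\in\cS_p(\cD_\alpha)$ if and only if $C_\varphi\in\cS_{\alpha p}(\hH)$; see the proof of \cite[Corollary 4.4]{BEKM}. So Theorem \ref{main2} holds on $\cD_\alpha$, with $J_{\alpha p}$ and $J_{2\alpha p}$ in place of $J_p$ and $J_{2p}$.
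\end{rem}

One more lemma is needed. It is a two-sided version of the Wiener-type tests for Lipschitz continuity of Green functions due to Benedicks \cite{B} and to Carleson and Totik \cite{CT}, and its proof is a barrier argument of the kind used for such tests. Angular derivatives of a given conformal map are characterized by other integrals in \cite{BK}.

\begin{lem}\label{wiener}
There are absolute constants $c,C>0$, and a constant $C_E$, such that
$$cW_E(z)-C_E\leq\log\rho_E(z)\leq CW_E(z)+C_E,\qquad z\in\DD.$$
\end{lem}

\begin{proof}
If $E$ is polar, then $\caap E(\zeta,t)=\cos(t/2)$ and $\rho_E\asymp1/(1-|z|)$, so the result is clear. Assume that $E$ is non-polar. Fix $\zeta\in\TT$ and use the coordinates $z=\zeta e^{ix-y}$, in which $U_E$ is even in $y$. Write
$$m(t)=\int_{-t}^tg_E(\zeta e^{ix})\,dx,\qquad\Lambda(t)=1+\int_t^\infty\frac{m(u)}{u^3}du,\qquad\gamma(t)=\log\frac1{\caap E(\zeta,t)}.$$
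For $y>0$, Poisson's formula reads
$$\frac{U_E(x,y)}y=1+\frac2\pi\int_\RR\frac{g_E(\zeta e^{iu})}{(x-u)^2+y^2}\,du.$$
Hence $U_E/y$ decreases with $y$, and $U_E(x,t)\asymp t\Lambda(t)$ for $|x|\leq2t$. On the other hand, $U_E$ increases with $y>0$, because $\varphi_E$ is starlike. Let $t\leq1/2$. In the rectangle $|x|\leq2t$, $|y|\leq t$ we obtain
\begin{equation}\label{box}
\Lambda(t)|y|\lesssim U_E\lesssim\Lambda(t)\,t,\qquad|y|\leq U_{E(\zeta,t)}\leq U_{E(\zeta,2t)}\lesssim t.
\end{equation}
For the last inequality, note that $g_{E(\zeta,2t)}(0)=\gamma(2t)\lesssim t^2$. Harnack's inequality then gives the bound at $y=t$, and monotonicity gives it for $|y|\leq t$.

Let $|x_0|<t$ with $\zeta e^{ix_0}\notin E$, and let $B$ be the square $|x-x_0|<t$, $|y|<t$. Each of the three functions in \eqref{box} is harmonic on $B\setminus E$, upper semicontinuous, and zero q.e.\ on $E$. Let $V_1,V_2$ be two of them, with $V_1\leq M_1t$ and $V_2\geq M_2|y|$ on $B$. The function
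$$(x-x_0)^2-y^2+2tV_2/M_2$$
is harmonic on $B\setminus E$. It majorizes $(x-x_0)^2+t|y|$, which is non-negative and at least $t^2$ on $\partial B$. By the extended maximum principle, it majorizes $tV_1/M_1$. Therefore
$$V_1(x_0,0)\leq2(M_1/M_2)V_2(x_0,0).$$
We apply this to the pairs $(U_{E(\zeta,t)},U_E)$ and $(U_E,U_{E(\zeta,2t)})$, and integrate in $x_0$. By \eqref{mean},
$$\Lambda(t)\gamma(t)\lesssim m(t)\lesssim\Lambda(t)\gamma(2t).$$
Thus $\gamma(t)/t^3\lesssim-\Lambda'(t)/\Lambda(t)\lesssim\gamma(2t)/t^3$. Finally, $\gamma(t)\asymp1-\caap E(\zeta,t)$, and $\rho_E(\zeta e^{-t})\asymp\Lambda(t)$ with constants depending on $E$. Integration over $(t,1/2)$ completes the proof.
\end{proof}

\subsection*{Proof of Theorems \ref{main1} and \ref{main2}}
Suppose that $W_E(\zeta)<\infty$, and let $\varphi$ be univalent with $E\subset E_\varphi$. Then $E$ is non-polar. By Lemma \ref{wiener} and Theorem \ref{square}, $\rho_\varphi(r\zeta)$ is bounded. So $\varphi$ has a finite angular derivative at $\zeta$, and $C_\varphi$ is not compact. Hence (i) implies (iii). If (iii) holds, then $W_E=\infty$ on all of $\TT$, since this is automatic off $E$. By Lemma \ref{wiener} and \eqref{compact}, $C_{\varphi_E}$ is compact, and Proposition \ref{realize} gives (ii). Clearly (ii) implies (i).

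By \eqref{LZ}, the condition $J_p(U_E)<\infty$ means that $C_{\varphi_E}\in\cS_p$, and it always holds for polar sets. So assertions (1), (2) and (4) of Theorem \ref{main2} follow from Theorem \ref{major} and Proposition \ref{realize}. For the same reason, the symbol in (3) exists if and only if $C_{\varphi_E}\in\cS_q$ for some $q>2$. By \eqref{zhu} and Lemma \ref{wiener}, this is equivalent to the stated condition.\hfill$\Box$

\subsection{Examples}
A small dimension does not suffice, even for compactness.

\begin{cor}
There is a closed set of Hausdorff dimension zero which is not contained in $E_\varphi$ for any univalent $\varphi$ with $C_\varphi$ compact.
\end{cor}

\begin{proof}
Let $K\subset\TT$ be a non-polar compact set of dimension zero. The set $K_k=\{\zeta:\zeta^{N_k}\in K\}$ has capacity $(\caap K)^{1/N_k}$, which exceeds $1-8^{-k}$ if $N_k$ is large. Take
$$E=\{1\}\cup\bigcup_{k\geq0}\big(K_k\cap\overline{I(1,2^{-k})}\big).$$
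For $t\leq2^{-k}$ we have $E(1,t)\supset K_k$. Hence $W_E(1)\lesssim\sum4^k8^{-k}<\infty$.
\end{proof}

Call $E$ uniformly perfect if $\caap(E\cap\overline{I(\zeta,t)})\geq c_0t$ for some $c_0>0$, all $\zeta\in E$ and all $t\leq1$. For these sets the criterion involves only distances.

\begin{cor}
{\rm(1)} A uniformly perfect set $E$ satisfies the conditions of Theorem \ref{main1} if and only if
$$\int_\TT\frac{d(\xi,E)}{|\xi-\zeta|^2}\,|d\xi|=\infty\quad\text{for every }\zeta\in E.$$

{\rm(2)} Let $E^\eta$ be the Cantor set obtained from an arc of length one by removing the middle proportion $\eta$ at each step. Let $p(\eta)$ be the infimum of those $p$ for which $E^\eta$ is the contact set of a univalent symbol with $C_\varphi\in\cS_p$. Then $p(\eta)\asymp\eta^{-2}$ as $\eta\to0$.
\end{cor}

For comparison, \eqref{dim} yields only $p(\eta)\gtrsim\eta^{-1}$.

\begin{proof}
(1) Let $F=E(\zeta,t)$, and let $I_j$ be the components of $I(\zeta,t)\setminus E$. Since $g_F\geq g_{\TT\setminus I_j}$ on $I_j$, formula \eqref{mean} shows that, for any $E$ and $\zeta$,
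\begin{equation}\label{gaps}
1-\caap E(\zeta,t)\gtrsim\sum_j|I_j|^2.
\end{equation}
If $E$ is uniformly perfect, Ancona's Hardy inequality \cite{A} gives
$$\int_\DD\frac{\chi(z)^2}{d(z,E)^2}\,dA(z)\leq C(c_0)\|\chi\|^2_{W^{1,2}},\qquad\chi\in\cH_E.$$
We take $\chi=g_F$, for which $\|g_F\|_{W^{1,2}}^2\lesssim g_F(0)$ by \eqref{mean}. The trace inequality on the Carleson boxes over Whitney arcs of $\TT\setminus E$ then yields $\int_{\TT\setminus E}g_F^2/d(\cdot,E)\lesssim g_F(0)$. By \eqref{mean} and Cauchy--Schwarz, $g_F(0)\lesssim\int_{I(\zeta,t)}d(\cdot,E)$. For $\zeta\in E$ this integral is comparable to $\sum|I_j|^2$, so
\begin{equation}\label{perfect}
1-\caap E(\zeta,t)\asymp\sum_j|I_j|^2\asymp\int_{I(\zeta,t)}d(\xi,E)\,|d\xi|,\qquad\zeta\in E.
\end{equation}
Fubini's theorem gives (1).

(2) Let $\eta\leq1/3$, $E=E^\eta$ and $r=(1-\eta)/2$. The set $E$ is uniformly perfect, with $c_0$ independent of $\eta$. Every $I(\zeta,t)$ contains an arc of length $c\eta t$ which misses $E$. By \eqref{gaps}, $W_E(z)\gtrsim\eta^2\log\frac1{1-|z|}$. Lemma \ref{wiener}, \eqref{zhu} and Theorem \ref{main2}(1) give $p(\eta)\lesssim\eta^{-2}$.

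Now consider the points $\zeta\in E$ whose binary address is made of the blocks $01$ and $10$. For such a point, $I(\zeta,r^{n+3})$ lies in a single arc of generation $n$. The squares of the lengths of the gaps in that arc have sum at most $2\eta^2r^{2n}$. By \eqref{perfect},
$$W_E\big((1-r^n)\zeta\big)\leq C+C\eta^2n.$$
For even $n$ there are $2^{n/2}$ such points at mutual distances $\gtrsim r^n$. By the Schwarz--Pick lemma, $\rho_E$ varies by a bounded factor on hyperbolic discs of radius one. So Lemma \ref{wiener} shows that $\int\rho_E^{-s}d\lambda=\infty$ for $s\leq c\eta^{-2}$. For small $\eta$, \eqref{zhu} and Theorem \ref{main2}(2) give $p(\eta)\gtrsim\eta^{-2}$.
\end{proof}

\subsection{Sharpness of the exponents}
For $E$ to be the contact set of a univalent symbol with $C_\varphi\in\cS_p$, the condition $J_p(U_E)<\infty$ is sufficient and $J_{2p}(U_E)<\infty$ is necessary. We show that neither exponent can be improved. In particular, no single condition $J_q(U_E)<\infty$ is both necessary and sufficient.

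\begin{prop}\label{sharp1}
For each $b>0$ there is a set $E$ with the following properties. It is the contact set of a starlike symbol with $C_\varphi\in\cS_p$ if and only if $p>2b$. It is the contact set of a univalent symbol with $C_\varphi\in\cS_p$ if and only if $p>b$.
\end{prop}

\begin{proof}
Write $w=e^{i\omega}$ with $\omega=x+iy$, $|x|\leq\pi$, $y>0$. Let $\Delta=\DD\setminus[1/e,1)$. For $k\geq0$ put
$$X_k=\{x:2^{-k-1}\pi\leq|x|\leq2^{-k}\pi\},\qquad h_k=2^{-k(1+b)}.$$
For each $j\geq0$, divide $X_k$ into finitely many intervals of length at most $4^{-j}h_k$, and remove from $\Delta$ the segment $0<y\leq2^{-j}h_k$ over each of their endpoints. Doing this for all $j$ and $k$ leaves a starlike domain $\Omega$ with locally connected boundary.

Let $f:\DD\to\Omega$ be the Riemann map with $f(0)=0$ and $f'(0)>0$. It is continuous on $\overline\DD$, and we put $E=f^{-1}(\TT)$. The argument of $f$ is constant on each arc of $\TT\setminus E$. Hence $\log(1/|f|)$, extended by symmetry, is harmonic off $E\cup\{0\}$. It vanishes continuously on $E$, so it equals $U_E$, and $f=\varphi_E$.

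Let $N$ be the Green function of $\Omega$ with pole $0$, extended by zero. For $y\leq1$ we have $\tau_f\asymp N/y$, and comparison with $\Delta$ gives $N\lesssim|\omega|y$. If $x\in X_k$ and $y\leq h_k/2$, then $\omega$ lies between two slits of height at least $2y$, at a distance at most $16y^2/h_k$ from each other. The maximum principle in the rectangle of height $2y$ between these slits yields
$$\tau_f\lesssim|\omega|\,e^{-ch_k/y},\qquad x\in X_k,\quad y\leq1.$$
Therefore, for $s>0$, $a\geq0$ and $s+a>b$,
\begin{equation}\label{comb}
\int_{y<1}\tau_f^s\,|\omega|^a\,\frac{dx\,dy}{y^2}\lesssim1+\sum_k\frac{2^{-k}\,2^{-k(s+a)}}{h_k}<\infty.
\end{equation}
In the other direction, $\Omega$ contains the region $0<x<\pi$, $y>x^{1+b}$, which has a Dini-smooth corner of opening $\pi/2$ at $\omega=0$. By \cite[Theorem 3.9]{P2}, the Green function of this region is comparable near the corner to $|\omega|$ times the distance to the boundary. So $\tau_f\gtrsim x$ when $x>0$ is small and $2x^{1+b}<y<3x^{1+b}$. It follows that $\int\tau_f^sd\lambda=\infty$ for $s\leq b$. Thus $C_{\varphi_E}\in\cS_p$ if and only if $p>2b$.

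By Theorem \ref{main2}, it remains to construct a univalent symbol for a given $p>b$. Let $\Phi$ map $\Delta$ conformally onto the upper half-plane, taking $\TT\setminus\{1\}$ onto $(0,\infty)$. For $0<\varepsilon<1/2$ put
$$\Psi=\frac{\Phi^\varepsilon-\beta}{\Phi^\varepsilon-\bar\beta},\qquad\beta=\Phi(0)^\varepsilon,\qquad\varphi=\Psi\circ f.$$
Then $\varphi$ is a univalent symbol with $E_\varphi=E$. At each of the two corners of $\Delta$, reflection shows that $\Phi$ or $1/\Phi$ is a conformal function of $\omega^2$, real on the real axis. Hence, for $y<1/2$,
$$|\Psi'|\asymp\frac{1-|\Psi|}y\asymp|\omega|^{2\varepsilon-1}.$$
The part $y\geq1/2$ of $\Delta$ is mapped into a compact subset of $\DD$. So, with $s=p/2$, the integral $\int\rho_\varphi^{-s}d\lambda_\varphi$ is finite as soon as \eqref{comb} holds for $a=s(1-2\varepsilon)$. This is the case when $p(1-\varepsilon)>b$.
\end{proof}

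\begin{prop}\label{sharp2}
Let $p>0$ and $d<p/(p+2)$. There is a set $E$ with $J_p(U_E)<\infty$ and $\dim E>d$.
\end{prop}

Given $p'<p$, take $d=p'/(p'+2)$. By \eqref{dim}, the set $E$ is not the contact set of any univalent symbol with $C_\varphi\in\cS_{p'}$. So the exponent in the sufficient condition is optimal too.

\begin{proof}
Let $P=aT_N$, where $T_N$ is the Chebyshev polynomial of large degree $N$ and $a\geq8$. On the disc $V=\{|Z|<2\}$, the inverse branches of $P$ are
$$\phi_j(Z)=\cos\Big(\vartheta_j\pm\frac1N\arcsin\frac Za\Big),\qquad\vartheta_j=\frac{(2j-1)\pi}{2N},\quad1\leq j\leq N.$$
They map $\overline V$ onto disjoint compact subsets of $V$, they map $[-2,2]$ into $(-1,1)$, and $|\phi_j'|\asymp\sin\vartheta_j/(aN)$ with absolute constants. Their attractor is the Julia set $K\subset(-1,1)$ of $P$. Its Green function $g$ is continuous and satisfies $g\circ P=Ng$; see \cite[Section 6.5]{R}. For $E=\{e^{it}:\cos t\in K\}$ we have $U_E(z)=g((z+1/z)/2)$. So, with $s=p/2$, the integral $J_p(U_E)$ is finite provided that
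$$\int_V|\im Z|^s\,\frac{|\nabla g|^2}{g^{2+s}}\,dA<\infty.$$

The integral over $V_0=V\setminus\bigcup\phi_j(V)$ is finite, and the images of $V_0$ under the compositions of the $\phi_j$ cover $V\setminus K$. We have $g\circ\phi_j=g/N$ and $|\im\phi_j(Z)|\leq C|\im Z|/(aN)$, with $C\geq1$. Thus each $\phi_j$ multiplies the integral by at most $(C/a)^s$. We take $a=8CN^{1/s}$. Then $N(C/a)^s<1$, and the sum over all compositions converges.

At least $N/2$ branches satisfy $|\phi_j'|\geq c/(aN)$. The usual lower bound for separated contractions \cite[Proposition 9.7]{F} gives
$$\dim E=\dim K\geq\frac{\log(N/2)}{\log(aN/c)},$$
and the right side tends to $s/(s+1)=p/(p+2)$ as $N\to\infty$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams, L. I. Hedberg, Function Spaces and Potential Theory. Springer, Berlin, 1996.

\bibitem{A} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\RR^n$. J. London Math. Soc. 34 (1986), 274--290.

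\bibitem{BEKM} H. Benazzouz, O. El-Fallah, K. Kellay, H. Mahzouli, Contact points and Schatten composition operators. arXiv:1402.5550.

\bibitem{B} M. Benedicks, Positive harmonic functions vanishing on the boundary of certain domains in $\RR^n$. Ark. Mat. 18 (1980), 53--72.

\bibitem{BK} D. Betsakos, N. Karamanlis, Conformal invariants and the angular derivative problem. J. London Math. Soc. 105 (2022), 587--620.

\bibitem{CT} L. Carleson, V. Totik, H\"older continuity of Green's functions. Acta Sci. Math. (Szeged) 70 (2004), 557--608.

\bibitem{EI} O. El-Fallah, M. El Ibbaoui, Trace estimates of Toeplitz operators on Bergman spaces and applications to composition operators. arXiv:2101.12268.

\bibitem{EIN} O. El-Fallah, M. El Ibbaoui, H. Naqos, Composition operators with univalent symbol in Schatten classes. J. Funct. Anal. 266 (2014), 1547--1564.

\bibitem{EKSY} O. El-Fallah, K. Kellay, M. Shabankhah, H. Youssfi, Level sets and composition operators on the Dirichlet space. J. Funct. Anal. 260 (2011), 1721--1733.

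\bibitem{F} K. Falconer, Fractal Geometry. Wiley, Chichester, 1990.

\bibitem{GG} E. A. Gallardo-Guti\'errez, M. J. Gonz\'alez, Exceptional sets and Hilbert--Schmidt composition operators. J. Funct. Anal. 199 (2003), 287--300.

\bibitem{GG1} E. A. Gallardo-Guti\'errez, M. J. Gonz\'alez, Hausdorff measures, capacities and compact composition operators. Math. Z. 253 (2006), 63--74.

\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec, L. Rodr\'iguez-Piazza, Compact composition operators on the Dirichlet space and capacity of sets of contact points. J. Funct. Anal. 264 (2013), 895--919.

\bibitem{LQR} D. Li, H. Queff\'elec, L. Rodr\'iguez-Piazza, Estimates for approximation numbers of some classes of composition operators on the Hardy space. arXiv:1206.1179.

\bibitem{L} D. H. Luecking, Trace ideal criteria for Toeplitz operators. J. Funct. Anal. 73 (1987), 345--368.

\bibitem{LZ} D. H. Luecking, K. Zhu, Composition operators belonging to the Schatten ideals. Amer. J. Math. 114 (1992), 1127--1145.

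\bibitem{MCS} B. D. MacCluer, J. H. Shapiro, Angular derivatives and compact composition operators on the Hardy and Bergman spaces. Canad. J. Math. 38 (1986), 878--906.

\bibitem{P1} Ch. Pommerenke, On the logarithmic capacity and conformal mapping. Duke Math. J. 35 (1968), 321--325.

\bibitem{P2} Ch. Pommerenke, Boundary Behaviour of Conformal Maps. Springer, Berlin, 1992.

\bibitem{R} T. Ransford, Potential Theory in the Complex Plane. Cambridge University Press, 1995.

\bibitem{S} J. H. Shapiro, Composition Operators and Classical Function Theory. Springer, New York, 1993.

\bibitem{Z} K. Zhu, Schatten class composition operators on weighted Bergman spaces of the disk. J. Operator Theory 46 (2001), 173--181.

\end{thebibliography}
\end{document}
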